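\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}{Setup}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\Can}{{}^{\kappa}2}
\newcommand{\LL}{\mathbb{L}}

\title[Borel well-orderings at singular cardinals]{Borel well-orderings and the failure of the perfect set property at singular cardinals of uncountable cofinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
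Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality. We show in ZFC that: (1) The generalized Cantor space $\Can$ has a Borel well-ordering. (2) $H_{\kappa^+}$ has a well-ordering definable over $H_{\kappa^+}$ from a parameter, whatever the value of $2^\kappa$. (3) Some closed subset of $\Can$ of size $2^\kappa$ has no perfect subset. (4) Equality modulo bounded sets has a Borel selector, and under GCH so does every Borel equivalence relation. Hence Solovay's theorem has no analogue at $\kappa$ for the projective sets, or even for the closed ones.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the complexity of the objects supplied by the Axiom of Choice. On the real line such objects are never simple. A well-ordering of the reals is not Lebesgue measurable, by Fubini's theorem, and so it is not Borel. An uncountable set without a perfect subset cannot be closed, or even analytic. Solovay \cite{Solovay} showed that, relative to an inaccessible cardinal, it is consistent that $L(\mathbb R)$ contains no object of either kind.

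\smallskip

Generalized descriptive set theory asks how much of this survives in the space $\Can$, where $\kappa$ is uncountable and $2^{<\kappa}=\kappa$; see \cite{FHK,DM,ACMP}. There are three kinds of such cardinals, and Solovay's theorem has been extended to two of them. For regular $\kappa$, Schlicht \cite{Schlicht} proved it consistent that all definable sets have the perfect set property. For $\kappa$ of countable cofinality, the analytic sets have the perfect set property in ZFC \cite{Stone,DM}. All sets in $L(V_{\kappa+1})$ have it under the axiom $I_0$, by work of Cramer \cite{Cramer}, and also in a model built by Dimonte--Poveda--Thei \cite{DPT} from supercompactness.

A parallel line of work addresses the question, put forward by S.~Friedman \cite{FriedmanKyoto}, of when $H_{\kappa^+}$ can have a well-ordering definable over $H_{\kappa^+}$. Such well-orderings have been forced by Asper\'o--Friedman \cite{AF} at regular cardinals under GCH, by Friedman--Holy--L\"ucke \cite{FHL} at inaccessible cardinals without GCH, and by Friedman--Honzik \cite{FH} at a strong limit $\aleph_\omega$ where GCH fails.

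\smallskip

The third kind of cardinal consists of the singular strong limits of uncountable cofinality. Here Shelah \cite{ShelahChoice} proved that $\mathcal P(\kappa)$ has a well-ordering which is ordinal definable from a subset of $\kappa$, and that $L(\mathcal P(\kappa))$ satisfies Choice. As noted in \cite{DPT}, it follows that some set in $L(V_{\kappa+1})$ fails to have the perfect set property. Benhamou--Cummings--Goldberg--Hayut--Poveda \cite{BCGHP} recently refined Shelah's argument to show that $\kappa$ is never the least ordinal with a subset outside $\HOD$.

These arguments rest on a rank function with at least $2^\kappa$ values, and they do not place the well-ordering in the projective hierarchy, that is, among the relations definable over $H_{\kappa^+}$ from parameters. If GCH holds below $\kappa$, then Silver's method \cite{Silver}, as used by Friedman \cite{FriedmanPost} in recursion theory, gives a simply definable prewellordering. That method depends on the cardinal arithmetic. In the direction of regularity, L\"ucke--M\"uller \cite{LM} proved a perfect set theorem at limits of measurable cardinals, of any cofinality, for the sets that are $\Sigma_1$-definable with parameters in $H_\kappa\cup\{\kappa\}$. This leaves the following problem.\footnote{The wording is ours. It is the case of Friedman's question, and of the problem of generalizing Solovay's theorem, that the works cited above leave open.}

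\begin{question}\label{que: main}
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality. Is it consistent that $\Can$ has no projective well-ordering, or that all its projective subsets have the perfect set property? If not, how simple are the first counterexamples?
\end{question}

In the first part of the paper we show that a well-ordering is always present below the first projective level.

\begin{theorem}\label{thm: wellorder}
If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then there is a Borel well-ordering of $\Can$.
\end{theorem}

Nothing is assumed about $2^\kappa$ or about large cardinals. The consistency results above show that the theorem does not extend to either of the other two kinds of cardinals. For definitions with parameters, it answers Friedman's question at these $\kappa$ without any forcing:

\begin{corollary}\label{cor: H}
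If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then $H_{\kappa^+}$ has a well-ordering that is $\Delta_2$-definable over $(H_{\kappa^+},\in)$ from a parameter.
\end{corollary}

In the second part we turn to regularity properties. The perfect set property fails as early as it can:

\begin{theorem}\label{thm: psp}
If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then $\Can$ can be partitioned into at most $2^{\cf(\kappa)}$ closed sets, none of which contains a continuous image of $\Can$ of size greater than $\kappa$. In particular, some closed set of size $2^\kappa$ does not have the perfect set property.
\end{theorem}

Thus, at uncountable cofinality, the restriction on parameters in the theorem of L\"ucke--M\"uller cannot be dropped.

Our last result concerns equivalence relations. Let $E_0$ denote equality modulo bounded sets on $\Can$. For regular $\kappa=2^{<\kappa}$, as for $\kappa=\omega$, this relation is not Borel reducible to equality \cite{FHK}.

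\begin{theorem}\label{thm: selectors}
Let $\kappa$ be a singular strong limit cardinal of uncountable cofinality.
\begin{enumerate}
\item If a group of size at most $\kappa$ acts on $\Can$ by Borel maps, then its orbit equivalence relation has a Borel selector. In particular, $E_0$ has one.
\item If the cardinals $\lambda$ with $2^\lambda=\lambda^+$ are stationary in $\kappa$, then every Borel equivalence relation on $\Can$ has a Borel selector.
\end{enumerate}
\end{theorem}

The plan of the proof of Theorem~\ref{thm: wellorder} is taken from \cite[\S3.3]{BCGHP} and goes back to \cite{ShelahChoice}. One replaces a subset of $\kappa$ by its \emph{trace}, the sequence of indices of its initial segments. Traces are compared by a well-founded relation, and a single element of $H_\kappa$ supplies the information that the comparison misses. The new point is that the rank function can be eliminated. We approach each trace from above by a finite walk, which we steer through well-ordered subsets of an ultrapower of $\kappa$ by an ultrafilter on $\omega$. Two points can then be compared coordinate by coordinate. The descent in the walk is modelled on Shelah's proof that covering numbers equal pseudopowers at uncountable cofinality \cite[Chapter II, \S5]{ShelahBook}. The closing-off in Lemma~\ref{lemma: good} is of the kind used for characteristic functions in PCF theory \cite{AM}. No result of that theory is needed.

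\smallskip

Section~\ref{sec: prelim} fixes notation and proves a lemma on Borel functions. Theorem~\ref{thm: wellorder} and Corollary~\ref{cor: H} are proved in Section~\ref{sec: wellorder}, Theorem~\ref{thm: psp} in Section~\ref{sec: psp}, and Theorem~\ref{thm: selectors} in Section~\ref{sec: selectors}. We close with some questions in Section~\ref{sec: questions}.

\section{Preliminaries}\label{sec: prelim}

We work in ZFC. The following conventions hold throughout.

\begin{setup}
$\kappa$ is a strong limit cardinal with $\omega<\mu:=\cf(\kappa)<\kappa$. The strong limit cardinals below $\kappa$ form a club, so we may fix an increasing continuous sequence $\langle\kappa_i\mid i<\mu\rangle$ of them, cofinal in $\kappa$, with $\mu<\kappa_0$. We put $\lambda_i:=2^{\kappa_i}$ and fix an injective enumeration $\langle u^i_\beta\mid\beta<\lambda_i\rangle$ of ${}^{\kappa_i}2$. We also fix a well-ordering $\lhd$ of $H_\kappa$.
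\end{setup}

Note that $|H_\kappa|=\kappa$. Every partial function from $\mu$ to $\kappa$ with bounded range belongs to $H_\kappa$.

\begin{definition}
The \emph{trace} of $x\in\Can$ is the function $f_x\in\prod_{i<\mu}\lambda_i$ given by $x\res\kappa_i=u^i_{f_x(i)}$.
\end{definition}

If $x\neq y$ then $f_x(i)\neq f_y(i)$ for all large $i<\mu$.

\smallskip

The space $\Can$ carries the \emph{bounded topology}. Its basic open sets are the sets $N_s:=\{x\in\Can\mid s\subseteq x\}$ for $s\in{}^{<\kappa}2$, and there are $\kappa$ of them. Below, $\mathcal X$ stands for $\Can$ or for its square with the product topology.

\begin{definition}
The \emph{Borel} subsets of $\mathcal X$ form the least family that contains the open sets and is closed under complements and unions of size at most $\kappa$.\footnote{These sets are called $\kappa$-Borel in \cite{DPT} and $\kappa^+$-Borel in \cite{ACMP}.} A map between two such spaces is \emph{Borel} if preimages of Borel sets are Borel.

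A set $K\subseteq\Can$ has the \emph{perfect set property} if $|K|\leq\kappa$ or there is a continuous injection of $\Can$ into $K$.
\end{definition}

One often asks that the injection be a homeomorphism onto a closed set. Theorem~\ref{thm: psp} refutes that version as well. To see that a map is Borel it suffices to look at the preimages of basic open sets. In particular, a pair of Borel maps into $\Can$ is a Borel map into the square.

\begin{definition}
A \emph{Borel coloring} of $\mathcal X$ is a function on $\mathcal X$ which takes fewer than $\kappa$ values and has Borel fibers.
\end{definition}

For instance, $x\mapsto f_x(i)$ is a Borel coloring for each $i<\mu$. The next lemma says that arbitrary operations on small amounts of data preserve Borelness.

\begin{lemma}\label{lemma: colorings}
Suppose that $|I|,|W|<\kappa$ and that $F_\xi\colon\mathcal X\to W$ is a Borel coloring for each $\xi\in I$. Let $F$ be any function on $\mathcal X$ such that $F(x)$ depends only on $\langle F_\xi(x)\mid\xi\in I\rangle$. Then $F$ is a Borel coloring.
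\end{lemma}

\begin{proof}
For $w\in{}^IW$, the set $\bigcap_{\xi\in I}F_\xi^{-1}\{w(\xi)\}$ is Borel and $F$ is constant on it. These sets cover $\mathcal X$, and there are fewer than $\kappa$ of them because $\kappa$ is a strong limit.
\end{proof}

We shall use Fodor's lemma in the following form. If $T\subseteq\mu$ is a stationary set of limit ordinals and $r(i)<\kappa_i$ for all $i\in T$, then $r$ is bounded in $\kappa$ on a stationary subset of $T$. Indeed, by continuity, each $i\in T$ has some $j<i$ with $r(i)<\kappa_j$.

\section{A Borel well-ordering}\label{sec: wellorder}

This section is devoted to Theorem~\ref{thm: wellorder}. We first find functions which land in prescribed well-ordered sets along every $\omega$-sequence of coordinates. We then use them to walk down to a trace, and finally we order points by their walks.

\subsection{Good functions}

Fix a nonprincipal ultrafilter $D$ on $\omega$, and let $\LL$ be the linear order ${}^\omega\kappa/D$. The class of $b\in{}^\omega\kappa$ is denoted by $[b]$. Although $\LL$ is ill-founded, it has enough well-ordered subsets and enough suprema for our purposes.

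\begin{lemma}\label{lemma: ladders}
For each $a\in\LL$ there is a set $C_a\subseteq\{c\in\LL\mid c<a\}$ such that:
\begin{enumerate}
\item For every $c<a$ there is $c'\in C_a$ with $c\leq c'$.
\item $C_a$ is well-ordered.
\item If $c<a$ is the least upper bound in $\LL$ of a nonempty subset of $C_a$, then $c\in C_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every linear order has a well-ordered cofinal subset. Let $W$ be one for $\{c\mid c<a\}$. Let $C_a$ consist of those $c<a$ which are least upper bounds of nonempty subsets of $W$. Clause (1) holds because $W\subseteq C_a$. Clause (3) holds because a least upper bound of least upper bounds of subsets of $W$ is the least upper bound of their union.

Each $c\in C_a$ is the least upper bound of $W_c:=\{w\in W\mid w\leq c\}$. So $c\mapsto W_c$ embeds $C_a$ in the set of initial segments of $W$, which is well-ordered by inclusion. This gives (2).
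\end{proof}

\begin{lemma}\label{lemma: sups}
Let $\delta$ be a regular uncountable cardinal. Suppose that $\langle b_\xi\mid\xi<\delta\rangle$ is a pointwise nondecreasing sequence in ${}^\omega\kappa$ whose pointwise supremum $b$ belongs to ${}^\omega\kappa$. Then $[b]$ is the least upper bound of $\{[b_\xi]\mid\xi<\delta\}$ in $\LL$.
\end{lemma}

\begin{proof}
It is an upper bound. Suppose that $[c]<[b]$. For each $n$ with $c(n)<b(n)$ choose $\xi_n$ with $c(n)<b_{\xi_n}(n)$. If $\xi<\delta$ lies above all the $\xi_n$, then $[c]<[b_\xi]$.
\end{proof}

\begin{setup}
Fix sets $\langle C_a\mid a\in\LL\rangle$ as in Lemma~\ref{lemma: ladders}, and put $\theta:=(2^\mu)^+<\kappa$. For each nonzero $\alpha<\kappa$ with $\cf(\alpha)\leq\theta$, successor ordinals included, fix a function $c_\alpha\colon\theta\to\alpha$ such that every $\beta<\alpha$ satisfies $\beta\leq c_\alpha(\xi)$ for some $\xi<\theta$.
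\end{setup}

\begin{definition}
Let $B\subseteq\mu$ and $h\colon B\to\kappa$. A function $g\in\prod_{i\in B}h(i)$ is \emph{$h$-good} if
$$[g\circ e]\in C_{[h\circ e]}\quad\text{for every }e\colon\omega\to B.$$
\end{definition}

\begin{lemma}\label{lemma: good}
Let $B\subseteq\mu$, and let $h\colon B\to\kappa$ satisfy $\cf(h(i))>\theta$ for all $i\in B$. Then every $f\in\prod_{i\in B}h(i)$ is pointwise at most some $h$-good function.
\end{lemma}

\begin{proof}
We may assume that $B\neq\emptyset$. Since $|{}^\omega B|<\theta$, there is a list $\langle e_\xi\mid\xi<\theta\rangle$ in which each member of ${}^\omega B$ occurs cofinally often. We build a pointwise nondecreasing sequence $\langle g_\xi\mid\xi\leq\theta\rangle$ in $\prod_{i\in B}h(i)$. Let $g_0:=f$, and take pointwise suprema at limit stages. These stay below $h$ because $\cf(h(i))>\theta$.

Given $g_\xi$, use Lemma~\ref{lemma: ladders}(1) to choose $b_\xi\in{}^\omega\kappa$ with
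$$[g_\xi\circ e_\xi]\leq[b_\xi]\in C_{[h\circ e_\xi]}.$$
After changing $b_\xi$ on a set outside $D$, we have $b_\xi(n)<h(e_\xi(n))$ for all $n$. Put
$$g_{\xi+1}(i):=\sup\bigl(\{g_\xi(i)\}\cup\{b_\xi(n)\mid e_\xi(n)=i\}\bigr)<h(i).$$
Then $[g_\xi\circ e_\xi]\leq[b_\xi]\leq[g_{\xi+1}\circ e_\xi]$.

We check that $g_\theta$ is $h$-good. Let $e\colon\omega\to B$. By Lemma~\ref{lemma: sups}, $[g_\theta\circ e]$ is the least upper bound of $\{[g_\xi\circ e]\mid\xi<\theta\}$. As $e$ is listed cofinally often, this set has the same upper bounds as $\{[b_\xi]\mid e_\xi=e\}$, which is a subset of $C_{[h\circ e]}$. Since $[g_\theta\circ e]<[h\circ e]$, Lemma~\ref{lemma: ladders}(3) gives $[g_\theta\circ e]\in C_{[h\circ e]}$.
\end{proof}

\subsection{Walking down to a trace}

Let $f,h\colon\mu\to\kappa$ be functions with $f\leq h$ pointwise. We describe one step from $h$ towards $f$. Put
$$B:=\{i<\mu\mid f(i)<h(i)\text{ and }\cf(h(i))>\theta\}.$$
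On $B$ we want to move to a good function. To keep the step Borel, we assemble this function from choices made inside $H_\kappa$.

By recursion on $j<\mu$, let $g^j$ be the $\lhd$-least $h\res(B\cap j)$-good function such that, for all $i\in B\cap j$,
$$g^j(i)\geq\sup\bigl(\{f(i)\}\cup\{g^k(i)\mid i<k<j\}\bigr).$$
The supremum is below $h(i)$, so Lemma~\ref{lemma: good} provides such functions. They lie in $H_\kappa$ because $j<\cf(\kappa)$. By induction, $g^j$ depends only on $f\res j$ and $h\res j$. For $i\in B$ put
$$g(i):=\sup\{g^j(i)\mid i<j<\mu\}.$$

\begin{lemma}\label{lemma: step}
The function $g$ is $h\res B$-good, and $f(i)\leq g(i)$ for all $i\in B$.
\end{lemma}

\begin{proof}
For $i\in B$ we have $f(i)\leq g(i)<h(i)$, since $\cf(h(i))>\mu$. Let $e\colon\omega\to B$. As $\mu$ is regular and uncountable, $\ran(e)\subseteq j_0$ for some $j_0<\mu$. The sequence $\langle g^j\circ e\mid j_0\leq j<\mu\rangle$ is pointwise nondecreasing with supremum $g\circ e$, and the class of each of its terms is in $C_{[h\circ e]}$. By Lemmas~\ref{lemma: sups} and~\ref{lemma: ladders}(3), so is $[g\circ e]$.
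\end{proof}

\begin{definition}\label{def: step}
The \emph{step} from $h$ towards $f$ is the function $h'\colon\mu\to\kappa$, and its \emph{label} is the function $t\colon\mu\to\theta+2$, defined as follows.
\begin{enumerate}
\item If $f(i)<h(i)$ and $\cf(h(i))\leq\theta$, then $t(i)$ is the least $\xi<\theta$ with $f(i)\leq c_{h(i)}(\xi)$, and $h'(i):=c_{h(i)}(t(i))$.
\item If $i\in B$, then $t(i):=\theta$ and $h'(i):=g(i)$.
\item If $f(i)=h(i)$, then $t(i):=\theta+1$ and $h'(i):=h(i)$.
\end{enumerate}
\end{definition}

Three properties of the step will be used.
\begin{enumerate}
\item[(S1)] $f\leq h'\leq h$, and $h'(i)<h(i)$ whenever $f(i)<h(i)$.
\item[(S2)] If $t(i)\neq\theta$, then $h'(i)$ is determined by $h(i)$ and $t(i)$ alone.
\item[(S3)] $B=t^{-1}\{\theta\}$, and $h'\res B$ is $h\res B$-good.
\end{enumerate}

\begin{definition}
The \emph{walk} of $x\in\Can$ is the sequence $\langle h^x_n\mid n<\omega\rangle$, where $h^x_0(i):=\lambda_i$ and $h^x_{n+1}$ is the step from $h^x_n$ towards $f_x$. The label of that step is denoted by $t^x_n$. We write
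$$w^x_n(i):=\langle h^x_0(i),\dots,h^x_n(i)\rangle.$$
\end{definition}

By (S1), for each $i$ the ordinals $h^x_n(i)$ decrease strictly until they reach $f_x(i)$. So $\mu$ is the union of the countably many sets $\{i\mid h^x_n(i)=f_x(i)\}$. One of them is unbounded, because $\mu$ is regular and uncountable.

\begin{definition}
The \emph{type} of $x$ is the triple
$$\tau(x):=(n,Z,\langle t^x_k\mid k<n\rangle),$$
where $n$ is least such that $Z:=\{i<\mu\mid h^x_n(i)=f_x(i)\}$ is unbounded in $\mu$.
\end{definition}

Note that $\tau(x)\in H_\kappa$. The type plays the role that the collapsed trace plays in \cite{BCGHP}.

\subsection{The ordering}

For each unbounded $Z\subseteq\mu$ fix an ultrafilter $U_Z$ on $\mu$ which contains $Z$ and all final segments of $\mu$. No completeness is required of $U_Z$.

\begin{definition}
For $x,y\in\Can$, write $x\prec y$ if one of the following holds:
\begin{enumerate}
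\item $\tau(x)\lhd\tau(y)$;
\item $\tau(x)=\tau(y)=(n,Z,\vec t\,)$ and $\{i<\mu\mid w^x_n(i)\lex w^y_n(i)\}\in U_Z$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm: wellorder}]
We show that $\prec$ is a Borel well-ordering.

\begin{claim}
$\prec$ is a strict linear order.
\end{claim}

\begin{proof}[Proof of claim]
It suffices to consider points of one type $(n,Z,\vec t\,)$. On these, $\prec$ is irreflexive and transitive because $U_Z$ is a proper filter. If $x\neq y$ both have this type, then for all large $i\in Z$,
$$h^x_n(i)=f_x(i)\neq f_y(i)=h^y_n(i).$$
So $w^x_n(i)\neq w^y_n(i)$ on a set in the ultrafilter $U_Z$. Hence $x\prec y$ or $y\prec x$.
\end{proof}

\begin{claim}
$\prec$ is well-founded.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $x_{m+1}\prec x_m$ for all $m<\omega$. The types $\tau(x_m)$ are $\lhd$-nonincreasing. Dropping finitely many terms, we may assume that they all equal $(n,Z,\langle t_k\mid k<n\rangle)$. Write $h^m_k$ for $h^{x_m}_k$, and put
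$$A_m:=\{i<\mu\mid w^{x_{m+1}}_n(i)\lex w^{x_m}_n(i)\}\in U_Z.$$
Choose $e\colon\omega\to\mu$ with $e(l)\in A_0\cap\dots\cap A_l$ for all $l$. Put $a^m_k:=[h^m_k\circ e]\in\LL$.

For each $m$ we have $e(l)\in A_m$ for all $l\geq m$. Moreover, the position of the first difference between $w^{x_{m+1}}_n(e(l))$ and $w^{x_m}_n(e(l))$ is the same for $D$-almost all $l$. Therefore
\begin{equation}\label{eq: descent}\tag{$*$}
\langle a^{m+1}_0,\dots,a^{m+1}_n\rangle\lex\langle a^m_0,\dots,a^m_n\rangle\quad\text{for all }m<\omega.
\end{equation}
We show by induction on $k\leq n$ that $\langle a^m_k\mid m<\omega\rangle$ is eventually constant. This contradicts \eqref{eq: descent}.

The function $h^m_0$ does not depend on $m$, which settles the case $k=0$. Let $k<n$, and suppose that $a^m_0,\dots,a^m_k$ do not depend on $m$ for $m\geq m_0$. Put $a:=a^{m_0}_k$ and $B:=t_k^{-1}\{\theta\}$. By \eqref{eq: descent}, the sequence $\langle a^m_{k+1}\mid m\geq m_0\rangle$ is nonincreasing. There are two cases.

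\smallskip

$\blacktriangleright$ Suppose that $e^{-1}[B]\notin D$, and let $m\geq m_0$. For $D$-almost all $l$, the coordinate $i=e(l)$ lies outside $B$ and satisfies $h^m_k(i)=h^{m_0}_k(i)$. The two walks have the same label $t_k(i)$ there, so (S2) gives $h^m_{k+1}(i)=h^{m_0}_{k+1}(i)$. Hence $a^m_{k+1}=a^{m_0}_{k+1}$.

\smallskip

$\blacktriangleright$ Suppose that $e^{-1}[B]\in D$. Choose $e'\colon\omega\to B$ which agrees with $e$ on a set in $D$. By (S3), for every $m\geq m_0$,
$$a^m_{k+1}=[h^m_{k+1}\circ e']\in C_{[h^m_k\circ e']}=C_a.$$
Since $C_a$ is well-ordered, the sequence is eventually constant.
\end{proof}

\begin{claim}
$\prec$ is Borel.
\end{claim}

\begin{proof}[Proof of claim]
We first show by induction on $n$ that the maps $x\mapsto h^x_n(i)$ and $x\mapsto t^x_n(i)$ are Borel colorings for all $i<\mu$. Recall that $h^x_n(i)\leq\lambda_i$, and that $h^x_0(i)$ does not depend on $x$.

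Assume that all the maps $x\mapsto h^x_n(i)$ are Borel colorings. Consider the step from $h^x_n$ towards $f_x$. For $i<j<\mu$, let $G_{i,j}(x)$ be the value $g^j(i)$ computed in that step if $i\in B$, and let it be $0$ otherwise. This value depends only on $f_x\res j$ and $h^x_n\res j$, whose entries are Borel colorings into $\lambda_j+1$. By Lemma~\ref{lemma: colorings}, $G_{i,j}$ is a Borel coloring. Its values lie below $\lambda_i$, a bound independent of $j$. Now $h^x_{n+1}(i)$ and $t^x_n(i)$ depend only on
$$f_x(i),\quad h^x_n(i),\quad\langle G_{i,j}(x)\mid i<j<\mu\rangle.$$
These are $\mu$ many Borel colorings into $\lambda_i+1$, so Lemma~\ref{lemma: colorings} completes the induction.

By the same lemma, for $n<\omega$ and $i<\mu$, the truth values of
$$h^x_n(i)=f_x(i),\qquad h^y_n(i)=f_y(i),\qquad w^x_n(i)\lex w^y_n(i)$$
are Borel colorings of the pair $(x,y)$. So are $t^x_n(i)$ and $t^y_n(i)$. Altogether these are $\mu$ many Borel colorings into $\theta+2$. They determine $\tau(x)$ and $\tau(y)$, and they determine whether $x\prec y$. By Lemma~\ref{lemma: colorings}, the characteristic function of $\prec$ is a Borel coloring.
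\end{proof}

The three claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: H}]
A Borel set has a code in $H_{\kappa^+}$, namely a well-founded tree of size at most $\kappa$ that records how it is built from basic open sets. The evaluation of the code at a point is a function in $H_{\kappa^+}$, and it is unique. So $\prec$ is $\Delta_1$ over $H_{\kappa^+}$ in a parameter.

Let $\pi$ be the usual partial surjection from $\Can$ onto $H_{\kappa^+}$. It reads $x$ as a relation on $\kappa$ and decodes a set from the Mostowski collapse of that relation. It is $\Sigma_1$ in the parameter $\kappa$. Put $a<^*b$ if
$$\exists x\,\bigl(\pi(x)=a\wedge\forall y\,(\pi(y)=b\rightarrow x\prec y)\bigr).$$
This relation compares the $\prec$-least codes of $a$ and $b$, so it is a well-ordering. It is $\Sigma_2$, and being a linear order it is $\Delta_2$.
\end{proof}

We record two more consequences. The second is Sierpi\'nski's classical argument. It shows that no notion of null or meager set on $\Can$ satisfies the theorem of Fubini or of Kuratowski--Ulam for Borel sets.

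\begin{corollary}
\leavevmode
\begin{enumerate}
\item Every cardinal $\lambda\leq2^\kappa$ is the size of a Borel subset of $\Can$.
\item Let $\mathcal I$ be a proper ideal on $\Can$ containing all singletons. Then there is a Borel set $R\subseteq\Can\times\Can$ such that every horizontal section of $R$ is in $\mathcal I$, while the set of points whose vertical section is not in $\mathcal I$ is itself not in $\mathcal I$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each proper initial segment of $\prec$ is a section of $\prec$, so all initial segments are Borel. This gives (1). For (2), let $W$ be the shortest initial segment not in $\mathcal I$, possibly the whole space. Put $R:=\{(x,y)\in W^2\mid x\prec y\}$. Each horizontal section is empty or a proper initial segment of $W$, so it is in $\mathcal I$. For $x\in W$, the vertical section at $x$ differs from $W$ by a set in $\mathcal I$, so it is not in $\mathcal I$.
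\end{proof}

\section{The perfect set property for closed sets}\label{sec: psp}

We again sort the points of $\Can$ by an invariant in $H_\kappa$. This time the invariant records whether the initial segments of a point belong to Bernstein sets chosen at the levels of countable cofinality.

Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$. A map $\varphi\colon{}^{<\lambda}2\to{}^{<\lambda}2$ is \emph{monotone} if $s\subseteq t$ implies $\varphi(s)\subseteq\varphi(t)$. For such a map put
$$R_\varphi:=\Bigl\{u\in{}^\lambda2\Bigm| u=\bigcup_{\alpha<\lambda}\varphi(v\res\alpha)\text{ for some }v\in{}^\lambda2\Bigr\}.$$
The next lemma is a case of the perfect set theorem for analytic sets at countable cofinality \cite{Stone,DM}. We include its short proof.

\begin{lemma}\label{lemma: Stone}
If $|R_\varphi|>\lambda$ then $|R_\varphi|=2^\lambda$.
\end{lemma}

\begin{proof}
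Let $\langle\nu_n\mid n<\omega\rangle$ be an increasing sequence of infinite cardinals cofinal in $\lambda$. For $s\in{}^{<\lambda}2$ let $R(s)$ be the set of those $u\in R_\varphi$ which have a witness $v\supseteq s$. Call $s$ \emph{large} if $|R(s)|>\lambda$. The empty sequence is large. Let $N$ be the union of the sets $R(s)$ with $s$ not large, so that $|N|\leq\lambda$.

Let $s$ be large and $n<\omega$. For some $m\geq n$ the set $\{u\res\nu_m\mid u\in R(s)\setminus N\}$ has at least $\nu_n$ elements, as otherwise $|R(s)\setminus N|\leq\nu_n^{\aleph_0}<\lambda$. Choose $\nu_n$ members $u$ of $R(s)\setminus N$ with distinct restrictions to $\nu_m$. For each of them choose a witness $v\supseteq s$. Then choose a proper initial segment $t\supseteq s$ of $v$, of length at least $\nu_n$, with $u\res\nu_m\subseteq\varphi(t)$. Each such $t$ is large, because $u\in R(t)\setminus N$.

Thus $s$ has $\nu_n$ large extensions of length at least $\nu_n$, whose images under $\varphi$ are pairwise incompatible and have length at least $\nu_n$. Applying this for $n=0,1,\dots$ in turn, we obtain an injection of $\prod_n\nu_n$ into $R_\varphi$. Finally, $|\prod_n\nu_n|=\lambda^{\aleph_0}=2^\lambda$.
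\end{proof}

\begin{lemma}\label{lemma: Bernstein}
There is a function $d\colon{}^\lambda2\to2$ which is nonconstant on $R_\varphi$ for every monotone $\varphi$ with $|R_\varphi|>\lambda$.
\end{lemma}

\begin{proof}
There are at most $2^\lambda$ such sets, and each has size $2^\lambda$ by Lemma~\ref{lemma: Stone}. List them in order type at most $2^\lambda$. From each one in turn pick two points not picked before, and give them different values. Give the remaining points the value $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: psp}]
Let $S:=\{i<\mu\mid\cf(i)=\omega\}$, a stationary subset of $\mu$. For $i\in S$, the cardinal $\kappa_i$ is a strong limit of cofinality $\omega$. Let $d_i\colon{}^{\kappa_i}2\to2$ be given by Lemma~\ref{lemma: Bernstein}. For $p\colon S\to2$ put
$$K_p:=\{x\in\Can\mid d_i(x\res\kappa_i)=p(i)\text{ for all }i\in S\}.$$
These sets are closed and pairwise disjoint, and they cover $\Can$. Since $2^\mu<\kappa<\cf(2^\kappa)$, one of them has size $2^\kappa$. It remains to show that every continuous $F\colon\Can\to K_p$ satisfies $|\ran(F)|\leq\kappa$.

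For $s\in{}^{<\kappa}2$, let $\varphi(s)$ be the longest sequence, of length at most that of $s$, which is an initial segment of every point of $F[N_s]$. The map $\varphi$ is monotone. By continuity, $F(x)=\bigcup_{\alpha<\kappa}\varphi(x\res\alpha)$ for all $x$. For $i\in S$, let $\varphi_i$ be the restriction of $\varphi$ to ${}^{<\kappa_i}2$, and put $R_i:=R_{\varphi_i}\subseteq{}^{\kappa_i}2$.

\begin{claim}
$|R_i|\leq\kappa_i$ for all $i\in S$.
\end{claim}

\begin{proof}[Proof of claim]
Let $u\in R_i$ have witness $v$, and extend $v$ to some $x\in\Can$. Then $u=F(x)\res\kappa_i$, so $d_i(u)=p(i)$. Hence $d_i$ is constant on $R_i$, and the claim follows from the choice of $d_i$.
\end{proof}

Fix injections $r_i\colon R_i\to\kappa_i$ for $i\in S$, and let $x\in\Can$. There is a club of limit ordinals $i<\mu$ such that every $j<i$ has some $j'<i$ with $F(x)\res\kappa_j\subseteq\varphi(x\res\kappa_{j'})$. For $i\in S$ in this club, $x\res\kappa_i$ witnesses that $F(x)\res\kappa_i\in R_i$. By Fodor's lemma, there is a stationary set $T$ of such $i$ for which the function
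$$\langle r_i(F(x)\res\kappa_i)\mid i\in T\rangle$$
has bounded range. This function belongs to $H_\kappa$. It determines $F(x)$, because $T$ is unbounded and each $r_i$ is injective. Therefore $|\ran(F)|\leq|H_\kappa|=\kappa$.
\end{proof}

\section{Selectors for Borel equivalence relations}\label{sec: selectors}

A \emph{selector} for an equivalence relation $E$ on $\Can$ is a map which is constant on each $E$-class and sends it to one of its members. A Borel selector is in particular a Borel reduction of $E$ to equality.

\begin{lemma}\label{lemma: selector}
Let $E$ be a Borel equivalence relation on $\Can$, let $<^*$ be a Borel well-ordering of $\Can$, and let $\mathcal F$ be a family of at most $\kappa$ Borel maps from $\Can$ to itself. Suppose that for each $x$ the $<^*$-least member $s(x)$ of the class of $x$ equals $F(x)$ for some $F\in\mathcal F$. Then $s$ is a Borel selector for $E$.
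\end{lemma}

\begin{proof}
For $F\in\mathcal F$, the set
$$P_F:=\{x\mid F(x)\mathrel{E}x\text{ and }\forall G\in\mathcal F\,(G(x)\mathrel{E}x\rightarrow F(x)\leq^*G(x))\}$$
is Borel. By hypothesis these sets cover $\Can$, and $s$ agrees with $F$ on $P_F$. So $s^{-1}[A]=\bigcup_{F\in\mathcal F}(P_F\cap F^{-1}[A])$ is Borel whenever $A$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: selectors}]
(1) The orbit relation is the union of at most $\kappa$ graphs of Borel maps, so it is Borel. Apply Lemma~\ref{lemma: selector} to $\prec$ and the maps given by the action. The relation $E_0$ is induced by the group of bounded subsets of $\kappa$ under symmetric difference, which has size $\kappa$ and acts by homeomorphisms.

\smallskip

(2) We combine $\prec$ with the comparison of traces used in \cite{Silver,FriedmanPost}. By hypothesis, the set $S$ of limit ordinals $i<\mu$ with $\lambda_i=\kappa_i^+$ is stationary. For $i\in S$ and $\beta<\lambda_i$, fix a surjection $\sigma^i_\beta\colon\kappa_i\to\beta+1$.

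Let $T\subseteq S$ be stationary, and let $r\in\prod_{i\in T}\kappa_i$ have range bounded in $\kappa$. Given $y\in\Can$, there is at most one $x$ such that
$$f_x(i)=\sigma^i_{f_y(i)}(r(i))\quad\text{for all }i\in T.$$
Let $F_r(y)$ be this $x$ if it exists, and let $F_r(y):=y$ otherwise. For each $i\in T$, the displayed condition prescribes $x\res\kappa_i$ as a function of $y\res\kappa_i$. The set of $y$ for which these prescriptions cohere is closed, and $F_r$ is continuous on it. So $F_r$ is Borel.

Let $\mathcal F$ consist of the identity and all finite compositions of maps $F_r$. Each $r$ is in $H_\kappa$, so $|\mathcal F|\leq\kappa$. Write $x\sqsubseteq y$ if $x=F(y)$ for some $F\in\mathcal F$. This is a Borel preorder.

\begin{claim}
$\sqsubseteq$ is total and its strict part is well-founded.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\{i\in S\mid f_x(i)\leq f_y(i)\}$ is stationary. For $i$ in this set choose $r(i)<\kappa_i$ with $f_x(i)=\sigma^i_{f_y(i)}(r(i))$. By Fodor's lemma, $r$ is bounded on a stationary set $T$. Then $x=F_{r\res T}(y)$, so $x\sqsubseteq y$.

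For any $x$ and $y$ this applies to $(x,y)$ or to $(y,x)$, so $\sqsubseteq$ is total. It also shows that if $y\not\sqsubseteq x$, then $f_x(i)<f_y(i)$ for all $i\in S$ outside a nonstationary set. A countable union of nonstationary subsets of $\mu$ is nonstationary. So a strictly $\sqsubseteq$-decreasing $\omega$-sequence would give a strictly decreasing sequence of ordinals at some $i\in S$.
\end{proof}

Order $\Can$ first by $\sqsubseteq$, and break ties by $\prec$. The result is a Borel well-ordering $<^*$ such that $x\leq^*y$ implies $x=F(y)$ for some $F\in\mathcal F$. The hypothesis of Lemma~\ref{lemma: selector} therefore holds for every Borel equivalence relation.
\end{proof}

\section{Open questions}\label{sec: questions}

Each step of a walk adds finitely many levels of Borel complexity, and the definition of $\prec$ uses walks of every finite length.

\begin{question}
Must $\Can$ have a well-ordering at a finite level of the Borel hierarchy?
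\end{question}

In the proof of Theorem~\ref{thm: selectors}(2) every point has at most $\kappa$ predecessors. This is impossible when $2^\kappa>\kappa^+$.

\begin{question}
Does ZFC prove that every Borel equivalence relation on $\Can$ is Borel reducible to equality?
\end{question}

Finally, the statement of Corollary~\ref{cor: H} makes sense without the strong limit hypothesis, which our proof uses to bound the values of traces.

\begin{question}
Is it consistent that, for some singular cardinal $\nu$ of uncountable cofinality, no well-ordering of $H_{\nu^+}$ is definable over $H_{\nu^+}$ from parameters?
\end{question}

\end{document}
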